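\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\Pinf}{P_\infty}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dom}{dom}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The spectrum of arbitrary algebro-geometric KdV potentials]
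{On the spectrum of Schr\"odinger operators with arbitrary smooth
algebro-geometric KdV potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of $H=-d^2/dx^2+V$ for every smooth
complex-valued solution $V$ on $\bbR$ of a stationary Korteweg--de Vries
(KdV) equation. The potential need not be quasi-periodic or bounded, and
its hyperelliptic curve may have arbitrary singularities. If $V$ is
unbounded, the spectrum is $\bbC$. If $V$ is bounded, it consists of
finitely many analytic arcs and finitely many points, all determined by
the curve.

In the bounded case, let $m(z)$ be the multiplicity of $z$ as a root of the
spectral polynomial and $v(z)$ the number of spectral arcs issuing from
$z$. Then $z$ is an eigenvalue if and only if $m(z)>v(z)$, $V$ is
quasi-periodic if and only if $m\leq v$ everywhere, and $H$ is similar to
a normal operator if and only if $m+v\leq 2$ everywhere. We also find the
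norm of the resolvent up to constant factors.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

By the finite-gap theory of Novikov \cite{No74}, Its and Matveev
\cite{IM75}, and others (see \cite[Ch.\ 1]{GH03} and the references
therein), the Schr\"odinger operator
\begin{equation}
H=-\frac{d^2}{dx^2}+V, \quad \dom(H)=H^{2,2}(\bbR), \label{1.1}
\end{equation}
in $L^2(\bbR)$ has finitely many spectral bands whenever $V$ is a
real-valued quasi-periodic solution of a stationary Korteweg--de Vries
(KdV) equation. For complex-valued {\it periodic} potentials the bands are
replaced by analytic arcs (Serov \cite{Se60}, Rofe-Beketov \cite{Ro63}).
The periodic algebro-geometric case, singular curves included, was
analyzed by Gesztesy and Weikard \cite{GW96} and Weikard \cite{We98}; see
\cite{CP12}, \cite{HHV17} for detailed examples. Gesztesy and Tkachenko
\cite{GT09} determined which periodic operators are spectral of scalar
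type.

Beyond the periodic case, the most general result known to us is that of
Batchenko and Gesztesy \cite[Theorem 1.1]{BG05}. They showed that if $V$
is {\it quasi-periodic} and its curve is {\it nonsingular}, then the
spectrum is purely continuous, equals the conditional stability set, and
consists of finitely many analytic arcs. In this paper we remove both
hypotheses and put nothing in their place.

We need some notation. Let $L=-d^2/dx^2+V$ denote the differential
expression. A function $V\in C^\infty(\bbR)$ solves a stationary KdV
equation, or is {\it algebro-geometric}, if
\begin{equation}
F_{xxx}=4(V-z)F_x+2V_xF \label{1.2}
\end{equation}
has a solution $F(z,x)$ which is a monic polynomial in $z$. We always take
the solution of least degree $n$. The {\it spectral polynomial}
\begin{equation}
R(z)=\tfrac12FF_{xx}-\tfrac14F_x^2+(z-V)F^2 \label{1.3}
\end{equation}
is independent of $x$ and monic of degree $2n+1$. Write $R=Q^2S$, where
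$Q$ and $S$ are monic and $S$ has $2g+1$ roots, all simple. Let $\calK$ be
the compact Riemann surface of $w^2=S(z)$. It has genus $g$, a single
point $\Pinf$ above $z=\infty$, and the involution
$P=(z,w)\mapsto P^*=(z,-w)$. Put $y=Qw$, so that $y^2=R$, and near $\Pinf$
fix $k=z^{1/2}$ by $y\sim k^{2n+1}$.

There is a unique real harmonic function $\eta$ on
$\calK\setminus\{\Pinf\}$ with $\eta-\Im k\to0$ at $\Pinf$. By uniqueness
$\eta(P^*)=-\eta(P)$, so we may define
\begin{equation}
h(z)=|\eta(P)|, \quad \Sigma=\{z\in\bbC\,|\,h(z)=0\}. \label{1.4}
\end{equation}
The set $\Sigma$ depends only on $S$ and is a finite union of analytic
arcs (Lemma \ref{l2.2}). For $e\in\bbC$ we put
\begin{equation}
m(e)=\ord_eR, \quad
v(e)=\text{the number of arcs of $\Sigma$ issuing from $e$}. \label{1.5}
\end{equation}
Thus $v=0$ off $\Sigma$, $v=1$ at a free endpoint, and $v=2$ inside an
arc. Finally, let
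\begin{equation}
R_\infty(z)=\prod_{e\in\Sigma,\;R(e)=0}(z-e)^{m_\infty(e)}, \quad
m_\infty(e)=\dist\big(m(e),2v(e)\bbZ\big). \label{1.6}
\end{equation}
We write $\sigma_{\rm p}$ and $\sigma_{\rm r}$ for the point and residual
spectrum. The essential spectrum $\sigma_{\rm e}(H)$ is the complement of
the set of $z$ for which $H-z$ has closed range and finite-dimensional
kernel. The notation $A\asymp B$ means that $A/B$ lies between two
positive constants.

Our main result is the following.

\begin{theorem}\label{t1.1}
Let $V\in C^\infty(\bbR)$ be a complex-valued algebro-geometric potential.
\\
$(i)$ If $V$ is unbounded, then every closed extension of
$L|_{C_0^\infty(\bbR)}$ in $L^2(\bbR)$ has spectrum $\bbC$.

\smallskip\noindent
In the remaining items let $V$ be bounded and let $H$ be given by
\eqref{1.1}.
\\
$(ii)$ One has $\sigma_{\rm e}(H)=\Sigma$ and
\begin{align}
\sigma(H)&=\Sigma\cup\{z\in\bbC\,|\,R(z)=0\} \label{1.7}\\
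&=\{z\in\bbC\,|\,L\psi=z\psi\text{ has a bounded solution }\psi\neq0\}.
\label{1.8}
\end{align}
The resolvent set is connected. Exactly one arc of $\Sigma$ is unbounded,
and it has a parametrization $z=\lambda+\langle V\rangle+O(\lambda^{-1})$,
$\lambda\uparrow\infty$, where $\langle V\rangle$ is the mean value of $V$
$($which exists$)$.
\\
$(iii)$ One has $\sigma_{\rm r}(H)=\emptyset$ and
\begin{equation}
\sigma_{\rm p}(H)=\{e\in\bbC\,|\,m(e)>v(e)\}. \label{1.9}
\end{equation}
All eigenvalues are geometrically simple. An eigenvalue $e\notin\Sigma$
has algebraic multiplicity $m(e)/2$. For an eigenvalue $e\in\Sigma$, the
eigenfunction satisfies
\begin{equation}
|\psi(x)|+|\psi'(x)|\asymp(1+|x|)^{-\kappa}, \quad
\kappa=\bigg\lceil\frac{m(e)-v(e)}{2v(e)}\bigg\rceil. \label{1.10}
\end{equation}
$(iv)$ $V$ is quasi-periodic if and only if $H$ has no eigenvalues, that
is, if and only if $m\leq v$ on $\bbC$.
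\\
$(v)$ On every bounded subset of $\bbC\setminus\sigma(H)$,
\begin{equation}
\big\|(H-z)^{-1}\big\|\asymp\frac1{|R(z)|^{1/2}}
+\frac1{h(z)|R_\infty(z)|^{1/2}}, \label{1.11}
\end{equation}
while $\|(H-z)^{-1}\|\asymp1/\dist(z,\sigma(H))$ for large $|z|$.
\\
$(vi)$ $H$ is similar to a normal operator if and only if $m+v\leq2$ on
$\bbC$.
\\
$(vii)$ There is a canonical homology basis of $\calK$ in which all
$a$-periods of $dp=2i\partial\eta$ vanish. For $g\geq1$ this fails for
almost every $S$, so that only case $(i)$ occurs for such $S$.
\end{theorem}

If the curve $y^2=R(z)$ is nonsingular, then $m\leq v$ holds
automatically. In that case items $(ii)$ and $(iii)$, with Lemma
\ref{l2.2} and Remark \ref{r4.4}, recover the description of the spectrum
in \cite{BG05}, and item $(iv)$ shows that the quasi-periodicity assumed
there follows from boundedness. Items $(i)$, $(v)$, and $(vi)$ have no
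counterpart in \cite{BG05}, even for nonsingular curves. For periodic $V$,
the question answered in $(vi)$ is also decided by the criterion of
\cite{GT09}. For quasi-periodic $V$ and nonsingular curves, the first
sentence of $(vii)$ is equivalent to \cite[Theorem B.5]{BG05}; our proof
is different. Items $(i)$--$(iii)$ have $L^q$-versions, which are proved
along the way.

Several of our tools are borrowed. The differential $dp$, which has real
periods, and the contour $\eta=0$ are familiar from the work of Krichever,
Grinevich, and Novikov; see \cite{GN09}, where expansions along this
contour are studied for periodic potentials. The removal of singular
points by Darboux transformations is treated in \cite{EK82}, \cite{GH00},
and the meromorphy of algebro-geometric potentials is known from
\cite{SW85}. The main new steps are a uniform bound for the
Baker--Akhiezer function that needs no recurrence of $V$ (Theorem
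\ref{t3.3}), and an analysis of this function at points of $\Sigma$ by
Pad\'e approximation of the exponential (Theorem \ref{t3.5}).

As in \cite{BG05}, potentials with poles on $\bbR$ are not considered. We
also do not solve the inverse problem of deciding which polynomials $R$
belong to bounded potentials; item $(vii)$ is only a necessary condition.

Section \ref{s2} describes $\Sigma$ and the poles of $V$ in the complex
plane. Section \ref{s3} contains the estimates behind the Green's
function. Items $(i)$--$(vi)$ are proved in Section \ref{s4}. Appendix
\ref{sA} contains the Pad\'e lemma, Appendix \ref{sB} proves item $(vii)$,
and Appendix \ref{sC} gives examples.

\section{The KdV hierarchy, singular hyperelliptic curves, \\
and Darboux transformations}\label{s2}

In this section we collect the facts that do not require $V$ to be
bounded.

\begin{hypothesis}\label{h2.1}
$V\in C^\infty(\bbR)$ is algebro-geometric, and $F$, $R$, $\calK$ are as
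in Section \ref{s1}.
\end{hypothesis}

We recall from \cite[Ch.\ 1]{GH03} that the coefficients of
$F=z^n+(V/2+c_1)z^{n-1}+\cdots$ are differential polynomials in $V$. The
stationary KdV equation expresses $V^{(2n+1)}$ as a polynomial in lower
derivatives, so $V$ is real analytic. With $K=F_{xx}/2+(z-V)F$ one has
\begin{equation}
R=FK-F_x^2/4. \label{2.1}
\end{equation}
For fixed $z$, the solutions of \eqref{1.2} are the products
$\psi_1\psi_2$ of two solutions of $L\psi=z\psi$, and $F=\psi_1\psi_2$
gives $K=\psi_1'\psi_2'$.

The leading coefficient of any polynomial solution of \eqref{1.2} is
constant. Hence every such solution is $F$ times a polynomial in $z$
alone, and the corresponding expression \eqref{1.3} is $R$ times a square.
Minimality also gives
\begin{equation}
F(e,\cdot)\not\equiv0, \quad e\in\bbC, \label{2.2}
\end{equation}
since otherwise one could divide $F$ by $z-e$.

The differential $dp=2i\partial\eta$ is odd under $*$, has real periods,
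and its only pole is $\Pinf$, with principal part $dk$. Thus
\begin{equation}
dp=\frac{D(z)\,dz}{2w} \label{2.3}
\end{equation}
with a monic polynomial $D$ of degree $g$. Near $\Pinf$ we fix the odd
primitive
\begin{equation}
p=k-\frac{c_0}{2k}+O(k^{-3}). \label{2.4}
\end{equation}
Its analytic continuations are called branches of $p$. They differ by
periods and satisfy $\Im p=\eta$. If $p$ is a branch near $P$, then
$-p\circ *$ is a branch near $P^*$.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. \\
$(i)$ All roots of $S$ lie in $\Sigma$. For $e\in\Sigma$ one has
$v(e)=2\ord_eD+1$ if $S(e)=0$, and $v(e)=2\ord_eD+2$ otherwise. Adjacent
arcs meet at the angle $2\pi/v(e)$, and $m(e)\equiv v(e)\pmod 2$. \\
$(ii)$ Let $P_e\in\calK$ lie above $e\in\Sigma$, and let $dp$ and $y$
vanish at $P_e$ to orders $r-1$ and $s$. There is a local coordinate
$\zeta$ centered at $P_e$ such that
\begin{equation}
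p=p(P_e)+\zeta^r, \quad |\zeta|^r\asymp|z-e|^{v(e)/2}, \quad
|\zeta|^s\asymp|z-e|^{m(e)/2}. \label{2.5}
\end{equation}
In particular, $\eta=\Im\zeta^r$ and $s/r=m(e)/v(e)$. \\
$(iii)$ $\Sigma$ is a finite union of simple analytic arcs whose finite
endpoints are roots of $DS$. Near infinity it is a single arc
$z=\lambda+c_0+O(\lambda^{-1})$, $\lambda\uparrow\infty$. The set
$\bbC\setminus\Sigma$ is connected.
\end{lemma}
\begin{proof}
Being odd, $\eta$ vanishes at the finite fixed points of $*$. Take for
$\zeta$ an $r$th root of $p-p(P_e)$. The zero set of $\eta=\Im\zeta^r$
consists of $2r$ equally spaced rays. If $S(e)\neq0$, then $z$ is a local
coordinate, $r=\ord_eD+1$, $v(e)=2r$, and $m(e)=2s$. If $S(e)=0$, then
$z-e$ has a double zero and the rays are identified in pairs, so
$r=2\ord_eD+1$, $v(e)=r$, and $m(e)=s$. Since $m(e)$ is odd precisely when
$S(e)=0$, this proves $(i)$ and $(ii)$.

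Near $z=\infty$ the function $\lambda=p^2=z-c_0+O(z^{-1})$ is a conformal
coordinate, in which $\Sigma$ is given by $\lambda>0$. By compactness,
$\Sigma\cup\{\infty\}$ is therefore a finite graph with analytic edges,
and $\bbC\setminus\Sigma$ has exactly one unbounded component. The
function $h$ is continuous, and positive and harmonic off $\Sigma$. The
maximum principle excludes bounded components, and hence closed loops in
$\Sigma$.
\end{proof}

Next we continue $V$ to complex values of $x$.

\begin{definition}\label{d2.3}
Let $\calM$ be the set of meromorphic functions $W$ on $\bbC$ such that
every principal part of $W$ has the form $c(x-a)^{-2}$, and all solutions
of $-\psi''+W\psi=z\psi$ are meromorphic on $\bbC$ for all $z\in\bbC$.

We write $W_j\Rightarrow W$ if there is a closed discrete set
$Z\subset\bbC$ such that $W$ is holomorphic on $\bbC\setminus Z$ and
$W_j\to W$ uniformly on compact subsets of $\bbC\setminus Z$.

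Let $\calM_c$ consist of those $W\in\calM$ for which every sequence of
real translates $W(\cdot+x_j)$ has a subsequence converging in this sense.
\end{definition}

The poles of $W$ are regular singular points, so single-valued solutions
are meromorphic. Since monodromy is continuous in $z$, it suffices to
check the condition on solutions for a dense set of $z$. For $W\in\calM$
the indicial equation shows that at each pole $c=\ell(\ell+1)$ with
$\ell\in\bbN$, and that for every $z$ some solution has a pole of order
$\ell$ there.

\begin{lemma}\label{l2.4}
$(i)$ Let $W_j\in\calM$ and $W_j\Rightarrow W$. Then $W\in\calM$, and the
convergence is uniform near every point that is not a pole of $W$.
Solutions for a fixed $z$ whose Cauchy data converge at one point of
$\bbC\setminus Z$ converge locally uniformly on $\bbC\setminus Z$. \\
$(ii)$ If $W\in\calM_c$ and $-\psi''+W\psi=e\psi$ with $\psi\neq0$, then
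$\widetilde W=W-2(\psi'/\psi)'$ belongs to $\calM_c$.
\end{lemma}
\begin{proof}
$(i)$ Convergence of solutions follows from continuous dependence along
paths in $\bbC\setminus Z$. In particular, the limit equation has trivial
monodromy. On a small circle about $a\in Z$, the integral
$(2\pi i)^{-1}\oint dx\,(x-a)W_j(x)$ is the sum of the numbers
$\ell(\ell+1)$ over the enclosed poles. It converges, so it eventually
equals an integer $c\geq0$. The enclosed poles tend to $a$, and hence the
sum of their principal parts tends to $c(x-a)^{-2}$ on the circle. The
remainders converge uniformly inside, by the maximum principle. Thus
$W-c(x-a)^{-2}$ is holomorphic at $a$. If $c=0$, there are eventually no
enclosed poles, and the convergence is uniform near $a$.

$(ii)$ The principal parts of $\widetilde W$ have the required form. For
$z\neq e$, the map $u\mapsto u'-(\psi'/\psi)u$ is a bijection between the
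solution spaces for $W$ and $\widetilde W$. Hence $\widetilde W\in\calM$.
Suppose $W(\cdot+x_j)\Rightarrow W_\infty$. Normalize $\psi(\cdot+x_j)$ to
have Cauchy data of length one at a fixed point off $Z$. By $(i)$, a
subsequence converges to a nonzero meromorphic solution for $W_\infty$.
After its zeros are added to $Z$, the corresponding translates of
$\widetilde W$ converge.
\end{proof}

We use the Its--Matveev formulas in the following local form
\cite[Sect.\ 1.3]{GH03}. Suppose that \eqref{1.2} has a monic polynomial
solution of degree $n\geq1$ on an open interval, and that \eqref{1.3} has
simple roots. Then on this interval
\begin{equation}
V(x)=\Lambda_0-2\partial_x^2\ln\theta(A+Bx), \label{2.6}
\end{equation}
where $\theta$ is the Riemann theta function of the curve,
$\Lambda_0\in\bbC$, and $A,B\in\bbC^n$. Moreover, for all but finitely
many $z$, the equation $L\psi=z\psi$ has a basis of solutions of the form
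$e^{cx}\theta(A'+Bx)/\theta(A+Bx)$.

\begin{theorem}\label{t2.5}
Assume Hypothesis \ref{h2.1}. Then $V$ extends to an element of $\calM_c$,
and exactly one of the following holds. \\
$(a)$ $V$ is holomorphic and bounded in a strip $|\Im x|<\delta$. \\
$(b)$ $V$ is unbounded on $\bbR$, and $V(\cdot+x_j)\Rightarrow W$ for some
real $x_j$ with $|x_j|\to\infty$ and some $W\in\calM$ with a pole at $0$.
\end{theorem}
\begin{proof}
We prove the following by induction on $n$: if \eqref{1.2} has a monic
solution $F$ of degree $n$ on an interval (minimal or not), then $V$
agrees on a subinterval with an element of $\calM_c$. As $V$ is real
analytic, the first assertion follows. For $n=0$, $V$ is constant.

Suppose $R$ has simple roots. Then \eqref{2.6} defines an element of
$\calM$. Given real $x_j$, pass to a subsequence with $Bx_j\to b$ modulo
the period lattice. The entire function $\theta(A+b+Bx)$ does not vanish
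identically. Otherwise $\theta(A+b-Bx_j+Bx)\equiv0$ for all $j$, and in
the limit $\theta(A+Bx)\equiv0$. Hence $V(\cdot+x_j)$ converges locally
uniformly off the zeros of $\theta(A+b+Bx)$, and $V\in\calM_c$.

Suppose now that $e$ is a multiple root of $R$. If $F(e,\cdot)\equiv0$,
divide $F$ by $z-e$. If not, shrink the interval so that $F(e,x)\neq0$. By
\eqref{1.3}, $\psi=F(e,\cdot)^{1/2}$ solves $L\psi=e\psi$. Put
$\varphi=\psi'/\psi$ and $N=K-\varphi F_x+\varphi^2F$. Then $N$ is monic
of degree $n+1$, and
\[
FN=R+(F_x/2-\varphi F)^2
\]
shows that $(z-e)^2$ divides $N$. If $F=\psi_1\psi_2$, then
$N=(\psi_1'-\varphi\psi_1)(\psi_2'-\varphi\psi_2)$ is a product of
solutions for $\widetilde V=V-2\varphi'$. So $N/(z-e)^2$ solves
\eqref{1.2} for $\widetilde V$ and has degree $n-1$, and the induction
hypothesis applies to $\widetilde V$. Since $1/\psi$ is a solution for
$\widetilde V$ at $z=e$ and $V=\widetilde V-2(\ln(1/\psi))''$, Lemma
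\ref{l2.4}\,$(ii)$ completes the induction.

If $(a)$ fails, there are points $x_j+i\varepsilon_j$ with
$\varepsilon_j\to0$ at which $|V|\to\infty$. Necessarily $|x_j|\to\infty$.
Along a subsequence $V(\cdot+x_j)\Rightarrow W$, and $W$ has a pole at $0$
by Lemma \ref{l2.4}\,$(i)$. Convergence at small real $x\neq0$ then shows
that $V$ is unbounded on $\bbR$.
\end{proof}

\section{The Green's function of $H$}\label{s3}

In this section we estimate the kernel from which the Green's function
will be built.

\begin{hypothesis}\label{h3.1}
In addition to Hypothesis \ref{h2.1}, $V$ is bounded on $\bbR$.
\end{hypothesis}

By Theorem \ref{t2.5}, all derivatives of $V$ are then bounded on $\bbR$.
So are the coefficients of $F$, $F_x$, $K$, and hence the zeros of
$F(\cdot,x)$. For $z$ in a bounded set, solutions of $L\psi=z\psi$
satisfy, on all intervals $I$ of length one,
\begin{equation}
\sup_I\,(|\psi|+|\psi'|)\leq C\big(\|\psi\|_{L^1(I)}+\|\psi''\|_{L^1(I)}\big)
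\leq C'\|\psi\|_{L^1(I)}. \label{3.1}
\end{equation}
Thus a bounded solution has a bounded derivative, and a solution in
$L^q(\bbR)$, $q<\infty$, tends to zero at $\pm\infty$ together with its
derivative.

For $P\in\calK\setminus\{\Pinf\}$ let $\Phi(P,\cdot,x')$ be the solution
of $L\psi=z\psi$ with
\begin{equation}
\psi(x')=F(z,x'), \quad \psi'(x')=\tfrac12F_x(z,x')+iy(P). \label{3.2}
\end{equation}
It is holomorphic in $P$, and equals $F(z,x')$ times the Baker--Akhiezer
function.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h2.1}. Then
\begin{align}
\Phi(P,x,x')\Phi(P^*,x,x')&=F(z,x)F(z,x'), \label{3.3}\\
\Phi(P,x,x')&=\Phi(P^*,x',x), \label{3.4}\\
F(z,x_0)\Phi(P,x,x')&=\Phi(P,x,x_0)\Phi(P^*,x',x_0), \label{3.5}
\end{align}
and, for fixed $x,x'$ as $P\to\Pinf$,
\begin{equation}
z^{-n}e^{-ip(x-x')}\Phi(P,x,x')
=1-\frac i{2k}\int_{x'}^xdt\,(V(t)-c_0)+O(k^{-2}). \label{3.6}
\end{equation}
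\end{lemma}
\begin{proof}
For large $|z|$, $F(z,\cdot)$ has no zeros on a given compact interval.
There $\phi=(F_x/2+iy)/F$ solves $\phi_x+\phi^2=V-z$ by \eqref{1.3}, so
$\Phi=F(z,x')\exp(\int_{x'}^xdt\,\phi)$. Since
$\phi(P)+\phi(P^*)=F_x/F$, we obtain \eqref{3.3}--\eqref{3.5} for large
$|z|$, and then everywhere by analytic continuation. Finally, $\phi$ is
meromorphic at $\Pinf$ with leading term $ik$, and the Riccati equation
gives $\phi=ik-iV/(2k)+O(k^{-2})$. With \eqref{2.4} this proves
\eqref{3.6}.
\end{proof}

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h3.1}. There is a constant $C$ such that
\begin{equation}
|\Phi(P,x,x')|\leq C(1+|z|)^ne^{-\eta(P)(x-x')}, \quad
P\in\calK\setminus\{\Pinf\},\; x,x'\in\bbR. \label{3.7}
\end{equation}
\end{theorem}
\begin{proof}
Fix a smooth conformal metric on $\calK$, with distance $d$, and put
\[
U(P)=\ln|\Phi(P,x,x')|+(x-x')\eta(P)-\tfrac n2\ln(1+|z|^2).
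\]
By \eqref{3.6}, $U$ is smooth near $\Pinf$ and $U(\Pinf)=0$. Therefore
$\Delta U=2\pi\sum_j\delta_{Z_j}-\rho$ on $\calK$, where the $Z_j$ are the
zeros of $\Phi(\cdot,x,x')$ counted with multiplicity, and $\rho$ is a
smooth function independent of $x,x'$. Integration over $\calK$ shows that
the number of zeros is independent of $x,x'$ as well.

The Green's function of $\Delta$ on a compact surface is
$(2\pi)^{-1}\ln d(P,Z)$ plus a bounded function of $(P,Z)$. Green's
representation formula, applied at $P$ and at $\Pinf$, thus gives
\[
U(P)=U(P)-U(\Pinf)=\sum_j\big[\ln d(P,Z_j)-\ln d(\Pinf,Z_j)\big]+O(1),
\]
uniformly in $P,x,x'$. By \eqref{3.3}, each $Z_j$ lies above a zero of
$F(\cdot,x)F(\cdot,x')$. These zeros stay in a fixed bounded set, so
$d(\Pinf,Z_j)$ is bounded below. Hence $U\leq C$.
\end{proof}

\begin{remark}\label{r3.4}
By \eqref{3.7}, the left-hand side of \eqref{3.6} is bounded near $\Pinf$,
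uniformly in $x,x'$. Cauchy's estimate shows that $V-c_0$ has a bounded
primitive. In particular, $\langle V\rangle$ exists and equals $c_0$.
\end{remark}

We now refine \eqref{3.7} near a point $e\in\Sigma$. Let $\zeta,r,s$ be as
in Lemma \ref{l2.2} and write $P=P(\zeta)$. By \eqref{2.2} we may
translate $x$ so that $F(e,0)\neq0$. Define $\bbC^2$-valued functions
\begin{equation}
u_+(\zeta,x)=e^{-ix\zeta^r}(\Phi,\Phi_x)(P,x,0), \quad
u_-(\zeta,x)=e^{ix\zeta^r}(\Phi,\Phi_x)(P^*,x,0). \label{3.8}
\end{equation}
By \eqref{3.7} and \eqref{3.1}, they are holomorphic on a fixed disk about
$\zeta=0$ and bounded there uniformly in $x\in\bbR$. Hence all
coefficients in $u_\pm=\sum_lu_{\pm,l}(x)\zeta^l$ are bounded. Define
integers $\kappa,\nu\geq0$ by
\begin{equation}
(2\kappa-1)r<s\leq(2\kappa+1)r, \quad \nu=\min(\kappa r,s-\kappa r).
\label{3.9}
\end{equation}
This $\kappa$ is the one in \eqref{1.10}, and $s-2\nu=\dist(s,2r\bbZ)$.

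\begin{theorem}\label{t3.5}
Assume Hypothesis \ref{h3.1} and let $e\in\Sigma$. For $x\in\bbR$ and
small $|\zeta|$,
\begin{align}
&|u_\pm(\zeta,x)|\leq C\big[(1+|x|)^{-1}+|\zeta|^\nu\big], \label{3.10}\\
&|u_{+,0}(x)|\asymp(1+|x|)^{-\kappa}, \label{3.11}\\
&\liminf_{|x|\to\infty}|u_\pm(\zeta,x)|\geq c|\zeta|^\nu, \label{3.12}
\end{align}
where $C,c>0$ do not depend on $x$ or $\zeta$.
\end{theorem}
\begin{proof}
Since $u_{+,0}$ never vanishes, it suffices to consider large $|x|$. By
\eqref{3.2}, $\Phi(P,\cdot,0)-\Phi(P^*,\cdot,0)$ is $2iy$ times the
solution with Cauchy data $(0,1)$ at $0$. Using this and the constancy of
Wronskians, we find
\begin{align}
&u_+e^{ix\zeta^r}-u_-e^{-ix\zeta^r}=Y(x)\zeta^s+O(\zeta^{s+1}), \quad
\det(u_{+,0},Y)=\text{const}\neq0, \label{3.13}\\
&\det(u_+,u_-)=-2iyF(z,0). \label{3.14}
\end{align}
Separate the powers of $\zeta$ in \eqref{3.13} by their residue
$j\in\{0,\dots,r-1\}$ modulo $r$, and put $t=\zeta^r$. Then Lemma
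\ref{lA.1} applies to $a(t)=\sum_lu_{+,j+lr}t^l$ and
$b(t)=\sum_lu_{-,j+lr}t^l$, with
\[
J=J_j=\lceil(s-j)/r\rceil, \quad N=N_j=\lfloor J_j/2\rfloor.
\]

We claim that $j+rN_j\geq\nu$. This is clear if $J_j\geq2\kappa$.
Otherwise $J_j=2\kappa-1$, so that $N_j=\kappa-1$ and
$j\geq s-(2\kappa-1)r$, which gives $j+rN_j\geq s-\kappa r$. Lemma
\ref{lA.1}\,$(i)$ now yields
\begin{equation}
u_{\pm,l}(x)=O(|x|^{-1}), \quad l<\nu, \label{3.15}
\end{equation}
and this proves \eqref{3.10}. Since $N_0=\kappa$, the same lemma gives
$u_{+,0}=O(|x|^{-\kappa})$.

It remains to show that $x^\kappa u_{+,0}$ and $u_{\pm,\nu}$ are bounded
away from zero for large $|x|$; by \eqref{3.15}, the latter implies
\eqref{3.12}. Note that $Y$ is the coefficient $E_J$ of Lemma \ref{lA.1}
for the class $j\equiv s\pmod r$, for which $J=\lfloor s/r\rfloor$.

Suppose $s<2\kappa r$. For this class $J=2\kappa-1$, $N=\kappa-1$, and
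$j+rN=\nu$. Lemma \ref{lA.1}\,$(ii)$ gives
$x^{-\kappa}Y=c_\pm u_{\pm,\nu}+O(|x|^{-1})$. The bounded vectors
$x^\kappa u_{+,0}$ and $x^{-\kappa}Y$ have a constant nonzero determinant.
Hence both are bounded away from zero, and so are $u_{\pm,\nu}$.

Suppose $s\geq2\kappa r$. If $s<(2\kappa+1)r$, then $J=2\kappa$ and
$Y=O(|x|^\kappa)$ by Lemma \ref{lA.1}\,$(i)$. If $s=(2\kappa+1)r$, then
$j=0$ and $Y=c'x^{2\kappa+1}u_{+,0}+O(|x|^\kappa)$ by Lemma
\ref{lA.1}\,$(ii)$. In both cases
$|\det(u_{+,0},Y)|\leq C|x|^\kappa|u_{+,0}|$, which is the required bound
for $u_{+,0}$. Here $\nu=\kappa r$. If $s>2\kappa r$, then
$J_0=2\kappa+1$, and Lemma \ref{lA.1}\,$(ii)$ gives
$x^\kappa u_{+,0}=c_\pm u_{\pm,\nu}+O(|x|^{-1})$. If $s=2\kappa r=2\nu$,
the coefficient of $\zeta^s$ in \eqref{3.14} is a nonzero constant, and by
\eqref{3.15} it equals $\det(u_{+,\nu},u_{-,\nu})+O(|x|^{-1})$. Either
way, $u_{\pm,\nu}$ are bounded away from zero.
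\end{proof}

\section{Spectra of Schr\"odinger operators with arbitrary \\
algebro-geometric KdV potentials}\label{s4}

In this section we prove items $(i)$--$(vi)$ of Theorem \ref{t1.1},
beginning with unbounded potentials.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h2.1} and let $V$ be unbounded. For every
$z\in\bbC$ and $q\in[1,\infty]$ there are $f_j\in C_0^\infty(\bbR)$, with
supports tending to infinity, such that $\|f_j\|_q=1$ and
$\|(L-z)f_j\|_q\to0$.
\end{theorem}
\begin{proof}
Take $V_j=V(\cdot+x_j)\Rightarrow W$ as in Theorem \ref{t2.5}\,$(b)$, and
a solution $\psi$ of $-\psi''+W\psi=z\psi$ with a pole at $0$. Choose
$\delta>0$ with $Z\cap[-2\delta,2\delta]=\{0\}$. Let $\psi_j$ be the
solution for $V_j$ that has the same Cauchy data as $\psi$ at $\delta$. It
is smooth on $\bbR$. By Lemma \ref{l2.4}, $\psi_j\to\psi$ locally
uniformly on $\bbC\setminus Z$, and thus on {\it both} sides of the pole.

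Let $\chi\in C_0^\infty((-2\delta,2\delta))$ equal $1$ on
$[-\delta,\delta]$. The functions
\[
\big(-d^2/dx^2+V_j-z\big)(\chi\psi_j)=-2\chi'\psi_j'-\chi''\psi_j
\]
are uniformly bounded. On the other hand, $\|\chi\psi_j\|_1\to\infty$ by
Fatou's lemma, and hence $\|\chi\psi_j\|_q\to\infty$. It remains to
normalize $\chi\psi_j$ and translate back.
\end{proof}

For bounded $V$ and $q\in[1,\infty]$, let $H_q$ be the operator $L$ in
$L^q(\bbR)$ with domain $W^{2,q}(\bbR)$. Thus $H_2=H$.

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h3.1} and let $q\in[1,\infty]$. Then $\sigma(H_q)$
is given by \eqref{1.7} and by \eqref{1.8}, and off this set
\begin{equation}
\big\|(H_q-z)^{-1}\big\|\leq\frac{C(1+|z|)^n}{h(z)|R(z)|^{1/2}}.
\label{4.1}
\end{equation}
\end{theorem}
\begin{proof}
Given $z$, choose $P$ above $z$ with $\eta(P)=h(z)$, and $x_0$ with
$F(z,x_0)\neq0$.

Suppose $h(z)R(z)\neq0$ and put
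\begin{equation}
G(z,x,x')=\frac i{2y(P)}\,\Phi\big(P,\max(x,x'),\min(x,x')\big).
\label{4.2}
\end{equation}
By \eqref{3.2} and \eqref{3.4}, $G(z,\cdot,x')$ is continuous, solves
$L\psi=z\psi$ for $x\neq x'$, and its derivative jumps by $-1$ at $x'$. By
\eqref{3.7},
$|G|\leq C(1+|z|)^n|R|^{-1/2}e^{-h|x-x'|}$. So $G$ is the kernel of a
right inverse of $H_q-z$ satisfying \eqref{4.1}. The solutions
$\Phi(P,\cdot,x_0)$ and $\Phi(P^*,\cdot,x_0)$ are linearly independent and
decay at $+\infty$ and $-\infty$, respectively. By \eqref{3.1}, a solution
in $L^q(\bbR)$ has zero Wronskian with both, and hence vanishes. Thus
$z\notin\sigma(H_q)$. The case $q=\infty$ shows that there is no nonzero
bounded solution.

Suppose $h(z)R(z)=0$. Then $\psi=\Phi(P,\cdot,x_0)\neq0$ is bounded. For
$h(z)=0$ this is \eqref{3.7}. For $R(z)=0$ we have
$\psi=\Phi(P^*,\cdot,x_0)$ as well, so that \eqref{3.7} gives
\begin{equation}
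|\psi(x)|\leq Ce^{-h(z)|x-x_0|}. \label{4.3}
\end{equation}
We finish with Shnol's argument. For
$\chi_\varepsilon(x)=\exp(-\varepsilon(1+x^2)^{1/2})$, $0<\varepsilon<1$,
estimate \eqref{3.1} gives
$\|(L-z)(\chi_\varepsilon\psi)\|_q\leq
C\varepsilon\|\chi_\varepsilon\psi\|_q$. So $z$ is an approximate
eigenvalue of $H_q$.
\end{proof}

\begin{theorem}\label{t4.3}
Assume Hypothesis \ref{h3.1}. Then items $(ii)$ and $(iii)$ of Theorem
\ref{t1.1} hold. Moreover, $\sigma_{\rm p}(H_q)=\{m>v\}$ for $1<q<\infty$,
and $\sigma_{\rm p}(H_1)=\{m>3v\}$.
\end{theorem}
\begin{proof}
Let $e\in\sigma(H)$ and let $\psi$ be the bounded solution found above. A
solution in $L^q(\bbR)$, $q<\infty$, has zero Wronskian with $\psi$. So
$e$ is an eigenvalue of $H_q$ if and only if $\psi\in L^q(\bbR)$, and it
is then geometrically simple.

If $e\notin\Sigma$, then $m(e)>0=v(e)$, and $\psi\in L^q(\bbR)$ by
\eqref{4.3}. By \eqref{4.1} the resolvent has a pole of order at most
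$m(e)/2$ at $e$. By \eqref{4.2} and \eqref{2.2} the order is exactly
$m(e)/2$. For a geometrically simple eigenvalue this order is the
algebraic multiplicity. In particular, $e\notin\sigma_{\rm e}(H)$.

If $e\in\Sigma$, then \eqref{3.11} is \eqref{1.10}. By \eqref{3.1},
$\psi\in L^q(\bbR)$ if and only if $\kappa q>1$. Now $\kappa\geq1$ means
$m(e)>v(e)$, and $\kappa\geq2$ means $m(e)>3v(e)$.

All but finitely many points of $\Sigma$ are approximate eigenvalues
without being eigenvalues, so the range of $H-z$ is not closed there. As
$\sigma_{\rm e}(H)$ is closed, it equals $\Sigma$. Since $H^*$ is the
complex conjugate of $H$, we have $\sigma_{\rm r}(H)=\emptyset$. The
remaining assertions follow from Lemma \ref{l2.2} and Remark \ref{r3.4}.
\end{proof}

\begin{remark}\label{r4.4}
Every point of $\sigma(H)$ is an approximate eigenvalue, and so lies in
the closure of the numerical range. Hence
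$\sigma(H)\subset\overline{\operatorname{conv}}\,V(\bbR)+[0,\infty)$,
which includes the semi-strip bound of \cite{BG05}.
\end{remark}

We turn to quasi-periodicity. A function is called quasi-periodic if it is
a continuous function on a torus evaluated along
$(e^{i\omega_1x},\dots,e^{i\omega_dx})$, with real $\omega_l$ that are
linearly independent over $\bbQ$. We call $V$ {\it recurrent} if
$V(\cdot+x_j)\to V$ locally uniformly on $\bbR$ for some real $x_j$ with
$|x_j|\to\infty$.

\begin{theorem}\label{t4.5}
Assume Hypothesis \ref{h3.1}. The following are equivalent: \\
$(a)$ $V$ is quasi-periodic. \quad $(b)$ $V$ is recurrent. \quad
$(c)$ $m\leq v$ on $\bbC$. \\
In this case the frequencies of $V$ lie in the group $\Lambda\subset\bbR$
generated by the periods of $dp$ and the values of $2p$ at the zeros of
$y$.
\end{theorem}
\begin{proof}
We may assume $n\geq1$. Since all derivatives of $V$ are bounded, locally
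uniform convergence of translates implies that of all derivatives.

Clearly $(a)$ implies $(b)$. If $m(e)>v(e)$, then by \eqref{3.3}
$F(e,\cdot)$ is the square of an eigenfunction. It thus tends to zero at
$\pm\infty$ without vanishing identically. As it is a differential
polynomial in $V$, this contradicts $(b)$.

Assume $(c)$. Then all roots of $R$ lie in $\Sigma$, so $\Lambda$ is a
finitely generated subgroup of $\bbR$. Let $\omega_1,\dots,\omega_d$ be a
basis of $\Lambda$. The curve
$\gamma(x)=(e^{i\omega_1x},\dots,e^{i\omega_dx})$ is dense in the
$d$-dimensional torus $\Gamma$. It suffices to prove that for all real
sequences $x_j,t_j$,
\begin{equation}
\gamma(t_j)\to1 \ \text{ implies }\ V(x_j+t_j)-V(x_j)\to0. \label{4.4}
\end{equation}
Indeed, $V(x)$ is then a uniformly continuous function of $\gamma(x)$ and
extends to $\Gamma$.

In proving \eqref{4.4} we may assume that $V(\cdot+x_j)$ converges
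locally uniformly. Let $F_\infty$ be the limit of $F(z,\cdot+x_j)$. At a
root $e$ of $R$ we have $\kappa=0$. By \eqref{3.11}, $F(e,\cdot)$ is
therefore the square of a solution whose Cauchy data are bounded and
bounded away from zero. So $F_\infty(e,\cdot)$ is the square of a nonzero
solution of the limit equation. Hence all $\xi\in\bbR$ outside a discrete
set have the property that $F_\infty(\cdot,\xi)$ and $R$ have no common
root. Fix such a $\xi$, and put $\xi_j=x_j+\xi$ and
\[
f_j(P)=e^{-ip(P)t_j}\Phi(P,\xi_j+t_j,\xi_j).
\]
We claim that, locally uniformly and for every branch of $p$,
\begin{equation}
f_j(P)\to F_\infty(z,\xi). \label{4.5}
\end{equation}

By \eqref{3.7}, $|f_j|\leq C(1+|z|)^n$. A change of branch multiplies
$f_j$ by a factor tending to $1$. By Montel's theorem, every subsequence
has a further subsequence converging to a single-valued holomorphic
function $f$ on $\calK\setminus\{\Pinf\}$. By \eqref{3.6}, $f/z^n$ is
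holomorphic at $\Pinf$ with value $1$.

Let $P_e$ be a zero of $y$, and use the branches $p$ near $P_e$ and
$-p\circ*$ near $P_e^*$. As in \eqref{3.13},
$e^{2ip(P)t_j}f_j(P)-f_j(P^*)$ vanishes to order at least $s$ at $P_e$.
Since $r\geq s$, the same holds for $e^{2ip(P_e)t_j}f_j(P)-f_j(P^*)$.
Since $2p(P_e)\in\Lambda$, it holds in the limit for $f(P)-f(P^*)$. Thus
$(f(P)-f(P^*))/y$ is an entire function of $z$. It tends to zero at
infinity, so it vanishes. Hence $f$ is a monic polynomial in $z$ of degree
$n$.

Let $\mu$ be a root of $F_\infty(\cdot,\xi)$. As $R(\mu)\neq0$, the
function $F_{\infty,x}(z,\xi)/2-iy$ is nonzero at one of the two points
above $\mu$. By \eqref{2.1}, the Cauchy data \eqref{3.2} equal
$F\cdot(1,K/(F_x/2-iy))$. So $f_j/F(z,\xi_j)$ is holomorphic in a fixed
neighborhood of that point for large $j$. By the maximum principle,
$f/F_\infty(z,\xi)$ is holomorphic there too. Thus $F_\infty(\cdot,\xi)$
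divides $f$, which proves \eqref{4.5}.

By \eqref{3.3} and \eqref{4.5}, $F(z,\xi_j+t_j)\to F_\infty(z,\xi)$. The
coefficient of $z^{n-1}$ gives $V(\xi_j+t_j)-V(\xi_j)\to0$. Since $\xi$
can be taken arbitrarily small and $V'$ is bounded, \eqref{4.4} follows.
\end{proof}

\begin{theorem}\label{t4.6}
Assume Hypothesis \ref{h3.1}. Then item $(v)$ of Theorem \ref{t1.1} holds.
\end{theorem}
\begin{proof}
For large $|z|$ put $\lambda=p^2=z-c_0+O(z^{-1})$. Then
\[
|z|^{1/2}h(z)\asymp|\lambda|^{1/2}\big|\Im\lambda^{1/2}\big|
\asymp\dist(\lambda,[0,\infty))\asymp\dist(z,\sigma(H)).
\]
So \eqref{4.1} gives the upper bound. The lower bound
$1/\dist(z,\sigma(H))$ holds for every closed operator.

By compactness it suffices to prove \eqref{1.11} near each $e\in\bbC$. If
$e\notin\Sigma$, both sides are comparable to $|z-e|^{-m(e)/2}$. Let
$e\in\Sigma$, with the notation of Theorem \ref{t3.5}. By \eqref{2.5} we
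must show that
\begin{equation}
\big\|(H-z)^{-1}\big\|\asymp|\zeta|^{-s}\big(1+|\zeta|^{2\nu}/h\big).
\label{4.6}
\end{equation}
By \eqref{4.2}, \eqref{3.5}, and \eqref{3.10},
\[
|G(z,x,x')|\leq C|\zeta|^{-s}\big[(1+|x|)^{-1}+|\zeta|^\nu\big]
\big[(1+|x'|)^{-1}+|\zeta|^\nu\big]e^{-h|x-x'|}.
\]
Expand the product of the brackets and omit the factor $C|\zeta|^{-s}$.
Three of the four kernels have Hilbert--Schmidt norm $O(1)$ or
$O(|\zeta|^\nu h^{-1/2})$. The fourth is a convolution of norm
$2|\zeta|^{2\nu}/h$. This gives the upper bound in \eqref{4.6}.

For the lower bound, let $I_-=[x_1-\ell,x_1]$ and $I_+=[x_1,x_1+\ell]$,
and let $P$ be the point above $z$ with $\eta(P)>0$. By \eqref{3.5}, the
part of the resolvent that maps $L^2(I_-)$ to $L^2(I_+)$ has rank one and
norm
\[
|2yF(z,0)|^{-1}\,\|\Phi(P,\cdot,0)\|_{L^2(I_+)}\,
\|\Phi(P^*,\cdot,0)\|_{L^2(I_-)}.
\]
For $x_1=0$ and $\ell=1$ this is at least $c|\zeta|^{-s}$. For
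$\ell=\lceil1/h\rceil$ and $x_1$ sufficiently large, \eqref{3.12} and
\eqref{3.1} show that it is at least $c|\zeta|^{2\nu-s}/h$.
\end{proof}

\begin{theorem}\label{t4.7}
Assume Hypothesis \ref{h3.1}. The following are equivalent: \\
$(a)$ $H$ is similar to a normal operator. \\
$(b)$ $\|(H-z)^{-1}\|\leq C/\dist(z,\sigma(H))$ for all
$z\notin\sigma(H)$. \\
$(c)$ $m+v\leq2$ on $\bbC$.
\end{theorem}
\begin{proof}
Clearly $(a)$ implies $(b)$. Assume $(b)$, and let $z\to e$ along a ray
not tangent to $\Sigma$. Since $h(z)\leq C|z-e|^{v(e)/2}$, estimate
\eqref{1.11} forces $m(e)\leq2$ and, if $e\in\Sigma$, also
$v(e)+m_\infty(e)\leq2$. For $e\in\Sigma$, the inequality $m(e)\leq2$ and
the congruence in Lemma \ref{l2.2} give $m(e)\leq v(e)$, so that
$m_\infty(e)=m(e)$. This proves $(c)$.

Assume $(c)$. On $\Sigma$ the pair $(m,v)$ is then $(0,2)$ or $(1,1)$.
Hence, on the boundary of $\Omega=\{\eta>0\}\subset\calK\setminus\{\Pinf\}$,
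the differential $dp$ has no zeros and $dz/y$ has no poles. The
eigenvalues are simple poles of the resolvent; let $\Pi_e$ be their Riesz
projections. Let $f$ be a finite linear combination of functions
$(z-z_0)^{-1}$ with $z_0\notin\sigma(H)$. For $x\geq x'$ apply the residue
theorem to $f(z)G(z,x,x')\,dz$ on $\Omega$, which $z$ maps conformally
onto $\bbC\setminus\Sigma$. As $G=O(|z|^{-1/2})$ at infinity, the kernel
of $f(H)$ is
\begin{equation}
f(H)(x,x')=\sum_ef(e)\Pi_e(x,x')
+\frac1{4\pi}\int_{\partial\Omega}\frac{dz}y\,f(z)\Phi(P,x,x').
\label{4.7}
\end{equation}
The involution $*$ reverses both the orientation of $\partial\Omega$ and
the sign of $dz/y$. By \eqref{3.4} the integral is therefore symmetric in
$x,x'$, and \eqref{4.7} holds for all $x,x'$.

Near a point $P_0\in\partial\Omega$ use the coordinate $t=p-p(P_0)$, and
near $\Pinf$ use $t=1/p$. Choose $x_0$ and $\delta$ such that
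$F(z,x_0)\neq0$ for $|t|\leq2\delta$. For small $\delta$, \eqref{3.5} and
\eqref{3.7} give
\[
\Phi(P,x,x')\,dz/y=e^{ip(x-x')}\alpha(t,x)\beta(t,x')\,dp,
\]
where $\alpha=e^{-ip(x-x_0)}\Phi(P,x,x_0)/F(z,x_0)$ and $\beta$ are
holomorphic in $|t|<2\delta$ and bounded uniformly in $x,x'$. Expand
$\alpha=\sum_l\alpha_l(x)t^l$, so that
$\|\alpha_l\|_\infty\leq C(2\delta)^{-l}$. Plancherel's theorem, applied
term by term, shows that
$u\mapsto\int_\bbR dx\,e^{ipx}\alpha(t,x)u(x)$ is bounded from $L^2(\bbR)$
to $L^2(\{p\in\bbR\,|\,|t|<\delta\};dp)$. The same argument applies to
$e^{-ipx}\beta$. Finitely many of the disks $|t|<\delta$ cover
$\partial\Omega$, so \eqref{4.7} and the Cauchy--Schwarz inequality yield
\[
\|f(H)\|\leq C\sup_{\sigma(H)}|f|.
\]

The functions $f$ are dense in $C_0(\sigma(H))$. Indeed, $\sigma(H)$ has
area zero, so a measure annihilating them has Cauchy transform zero almost
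everywhere, and thus vanishes. By the resolvent identity, $f\mapsto f(H)$
extends to a bounded unital homomorphism on $C(\sigma(H)\cup\{\infty\})$.
Every bounded unital homomorphism from a commutative $C^*$-algebra to the
operators on a Hilbert space is similar to a $*$-homomorphism
\cite[Ch.\ 9]{Pa02}. Hence the resolvent of $H$, and with it $H$, is
similar to a normal operator.
\end{proof}

\appendix
\section{Pad\'e approximation of the exponential}\label{sA}

The following lemma is a quantitative form of the classical fact that the
Pad\'e approximants of the exponential function are nondegenerate.

\begin{lemma}\label{lA.1}
Let $a(t)=\sum_la_lt^l$ and $b(t)=\sum_lb_lt^l$ be formal power series
whose coefficients are bounded $\bbC^2$-valued functions of a real
parameter $x$, $|x|\geq1$. Suppose that for some integer $J\geq0$,
\[
a(t)e^{ixt}-b(t)e^{-ixt}=\sum_{l\geq J}E_lt^l,
\]
and put $N=\lfloor J/2\rfloor$. \\
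$(i)$ One has $a_l,b_l=O(|x|^{l-N})$ for $l\leq N$, and
$E_J=O(|x|^{J-N})$. \\
$(ii)$ Let $J=2N+1$, and let $X$ be any one of $x^Na_0$, $a_N$, $b_N$.
Then there are scalar constants $c,c'$ such that
\[
x^Na_0=cX+O(|x|^{-1}), \quad x^{-N-1}E_J=c'X+O(|x|^{-1}).
\]
\end{lemma}
\begin{proof}
We argue componentwise. Let $\alpha,\beta$ be polynomials of degrees less
than $M_1$ and $M_2$. Then
$\mathcal E(\tau)=\alpha(\tau)e^{i\tau}-\beta(\tau)e^{-i\tau}$ is
annihilated by $(\partial_\tau-i)^{M_1}(\partial_\tau+i)^{M_2}$. Hence
\begin{equation}
\mathcal E(\tau)=O(\tau^{M_1+M_2}) \ \text{ implies }\ \alpha=\beta=0.
\label{A.1}
\end{equation}
Substitute $t=\tau/x$, which multiplies $a_l,b_l,E_l$ by $x^{-l}$.

$(i)$ Let $\alpha,\beta$ be the parts of $a(\tau/x)$ and $b(\tau/x)$ of
degree less than $N$. The first $2N$ Taylor coefficients of $\mathcal E$
are $O(|x|^{-N})$. By \eqref{A.1} they determine $(\alpha,\beta)$ through
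a fixed linear map. So every coefficient of $a(\tau/x)$ and $b(\tau/x)$ is
$O(|x|^{-N})$, and hence so is $x^{-J}E_J$.

$(ii)$ Now let $\alpha,\beta$ be the parts of degree at most $N$. The
first $2N+1$ Taylor coefficients of $\mathcal E$ are $O(|x|^{-N-1})$.
Together with any one of $\alpha_0$, $\alpha_N$, $\beta_N$, these
coefficients form a basis of linear functionals on the
$(2N+2)$-dimensional space of pairs $(\alpha,\beta)$. For $\alpha_N$ and
$\beta_N$ this is \eqref{A.1}. For $\alpha_0$, note that
$\alpha_0=\mathcal E(0)=0$ implies $\beta_0=0$, so that \eqref{A.1}
applies after division by $\tau$. Express $\alpha_0$ and the $J$th Taylor
coefficient of $\mathcal E$ in this basis. The latter coefficient is
$x^{-J}E_J+O(|x|^{-N-1})$, and multiplication by $x^N$ gives the claim.
\end{proof}

\section{Restrictions on the periods of $dp$}\label{sB}

In this appendix we prove item $(vii)$ of Theorem \ref{t1.1}. The
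obstruction is topological.

\begin{theorem}\label{tB.1}
Assume Hypothesis \ref{h3.1}. Then $\calK$ has a canonical homology basis
$\{a_j,b_j\}_{j=1}^g$ with $\int_{a_j}dp=0$ for $j=1,\dots,g$.
\end{theorem}
\begin{proof}
The closure of the set of translates of $V$ in $C^\infty(\bbR)$ is
compact. By Birkhoff's recurrence theorem it contains a recurrent
function. This function satisfies \eqref{1.2} and \eqref{1.3} with the
same $R$, possibly with a nonminimal $F$, so it has the same $S$. We may
thus assume that $V$ satisfies the conditions of Theorem \ref{t4.5}, and
also that $F(\cdot,0)$ and $R$ have no common root. We use the notation of
that proof.

By \eqref{4.4} and the boundedness of all derivatives, $V$ and its
derivatives are continuous functions on $\Gamma$. So is the matrix
\[
M=\begin{pmatrix}-F_x/2&F\\-K&F_x/2\end{pmatrix},
\]
which has trace $0$ and determinant $R$. It vanishes nowhere on
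$\bbC\times\Gamma$; at roots of $R$ this follows from \eqref{3.11} with
$\kappa=0$. Hence $\ker(M-iy)$ is a line in $\bbC^2$ depending
continuously on the point. It contains the vector \eqref{3.2}, and its
slope tends to $\infty$ uniformly on $\Gamma$ as $P\to\Pinf$. We obtain a
continuous map $\calK\times\Gamma\to\bbC\mathbb P^1$ which is constant on
$\{\Pinf\}\times\Gamma$.

Let $c\in H^2(\calK\times\Gamma,\bbZ)$ be the Chern class of this line
bundle. It is pulled back from $\bbC\mathbb P^1$, so $c^2=0$, and its
K\"unneth component in $H^2(\Gamma)$ vanishes. Consequently, its component
$c'\in H^1(\calK)\otimes H^1(\Gamma)$ satisfies $(c')^2=0$.

Write the period class of $dp$ as $\sum_l\omega_l\pi_l$ with
$\pi_l\in H^1(\calK,\bbZ)$, and let $\vartheta_1,\dots,\vartheta_d$ be the
standard basis of $H^1(\Gamma,\bbZ)$. We claim that
\begin{equation}
c'=\pm\sum_l\pi_l\otimes\vartheta_l, \label{B.1}
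\end{equation}
with a sign fixed by orientation conventions. Let $a$ be a loop in
$\calK\setminus\{\Pinf\}$ avoiding the zeros of $F(z,0)$. Choose
$t_j\to\infty$ with $\gamma(t_j)\to1$, and close $\gamma([0,t_j])$ by a
short path to a loop $\ell_j$. The vector $(\Phi,\Phi_x)(P,x,0)$ is a
nowhere vanishing section of the bundle over $a\times[0,t_j]$. By
\eqref{4.5} with $x_j=\xi=0$, it is multiplied by $e^{ipt_j}(1+o(1))$ on
going around $\ell_j$. The degree of the bundle on $a\times\ell_j$ is, up
to sign, the winding number of this factor along $a$, namely
\[
\frac{t_j}{2\pi}\int_adp+o(1)=\sum_l\pi_l(a)\vartheta_l(\ell_j)+o(1).
\]
Pair the difference of the two sides of \eqref{B.1} with $a$. The result
is a class $\sum_ln_l\vartheta_l$, $n_l\in\bbZ$, which vanishes on
$\ell_j$ for large $j$. Division by $t_j$ gives $\sum_ln_l\omega_l=0$, so
all $n_l=0$. This proves \eqref{B.1}.

Now $(c')^2=0$ says that $\pi_l\cup\pi_{l'}=0$ for all $l,l'$. The
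Poincar\'e duals of the $\pi_l$ therefore lie in a Lagrangian subspace of
$H_1(\calK,\bbQ)$. A basis $a_1,\dots,a_g$ of the integer points of this
subspace extends to a canonical homology basis, and $\pi_l(a_j)=0$ for all
$l,j$.
\end{proof}

\begin{corollary}\label{cB.2}
Let $g\geq1$. For Lebesgue almost every monic $S$ of degree $2g+1$, all
smooth algebro-geometric potentials with $R=Q^2S$, for any $Q$, are
unbounded.
\end{corollary}
\begin{proof}
The periods of $dp$ are real analytic functions on the universal cover of
the space of monic polynomials $S$ with simple roots. The classes in
$H_1(\calK,\bbR)$ whose period vanishes identically form a subspace $T$
invariant under monodromy. The monodromy group contains the maps
$c\mapsto c\pm(c\circ\delta_j)\delta_j$, where
$\delta_1,\dots,\delta_{2g}$ is the standard basis of cycles around
consecutive roots, with $\delta_j\circ\delta_{j+1}=\pm1$. If $T\neq0$,
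then $T$ contains one $\delta_j$, and hence all of them. But then $p$
would be a meromorphic function with a single simple pole, which is
impossible for $g\geq1$. So $T=0$, and for almost every $S$ no nonzero
integer class has period zero. Theorem \ref{tB.1} completes the proof.
\end{proof}

\section{Explicit examples}\label{sC}

In the first two examples $S(z)=z$, so that $h(z)=|\Im z^{1/2}|$ and
$\Sigma=[0,\infty)$.

\begin{example}
Let $V(x)=\ell(\ell+1)(x+i)^{-2}$, $\ell\in\bbN$. Then $R(z)=z^{2\ell+1}$,
$v(0)=1$, $\kappa=\ell$, and $R_\infty(z)=z$. The point $0$ is an
eigenvalue, with eigenfunction $(x+i)^{-\ell}$. Near $0$,
\[
\big\|(H-z)^{-1}\big\|\asymp|z|^{-\ell-1/2}+1/\dist(z,[0,\infty)).
\]
\end{example}

\begin{example}
Let $k_1,k_2>0$ be linearly independent over $\bbQ$, let
$0<\varepsilon<1/3$, and consider the two-soliton potential
\[
V(x)=-2\partial_x^2\ln\bigg(1+\varepsilon e^{2ik_1x}+\varepsilon e^{2ik_2x}
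+\varepsilon^2\Big(\frac{k_1-k_2}{k_1+k_2}\Big)^2e^{2i(k_1+k_2)x}\bigg).
\]
It is quasi-periodic but not periodic, and its curve is singular, with
$R(z)=z(z-k_1^2)^2(z-k_2^2)^2$. At $k_j^2$ one has $m=v=2$. Thus
$\sigma(H)=[0,\infty)$ and there are no eigenvalues, but $H$ is not
similar to a normal operator. Near $k_j^2$ the resolvent norm is
comparable to $|z-k_j^2|^{-1}|\Im z|^{-1}$.
\end{example}

\begin{example}
Let $V(x)=2\wp(x+a)$, where the line $a+\bbR$ avoids the period lattice.
If the lattice contains a nonzero real number, then $V$ is periodic and
$\sigma(H)=\Sigma$ is the set studied in \cite{BG05} and \cite{HHV17}.
Otherwise the line is dense modulo the lattice. Then $V$ is smooth but
unbounded, and the spectrum is $\bbC$.
\end{example}

\end{document}
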